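# Locking of the velocity of a lattice front by a small cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the front equation, discrete in space and time, on which Brunet and Derrida measured the shift $K(\log\varepsilon)^{-2}$ of the velocity caused by a cut-off $\varepsilon$. We obtain an exact expression for the velocity, which is a complete devil's staircase as a function of $\varepsilon$. When the minimal velocity is irrational, we calculate the widths of the plateaus for small $\varepsilon$. It follows that the expansion of the velocity in powers of $1/\log\varepsilon$ has a term of third order but none of fourth order. It also follows that the period of the front, in units proportional to $|\log\varepsilon|^3$, has the limiting density $6\xi/[\pi^2(e^\xi-1)]$. All these results are proved.

## 1 Introduction

The velocity of a front invading an unstable state is very sensitive to what happens far in its tail. Brunet and Derrida [1] measured this sensitivity on the equation

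$$h(x,t+1)=g\,\Theta(g-\varepsilon),\qquad g=f\big(p\,h(x-1,t)+q\,h(x,t)\big),\qquad f(u)=2u-u^2. \tag{1}$$

Here $x$ and $t$ are integers, $0<p<\frac12$, $q=1-p$, and $\Theta$ is the Heaviside function with $\Theta(0)=1$. Initially $h=1$ for $x<0$ and $h=0$ for $x\ge0$. The position of the front is $X_t=\sum_{x\ge0}h(x,t)$ and its velocity is $v_\varepsilon=\lim X_t/t$.

Without a cut-off, the velocity is the minimum $v_0=V(\gamma_0)$ of $V(\gamma)=\gamma^{-1}\log(2pe^\gamma+2q)$. This minimum is characterized by

$$2pe^{\gamma_0(1-v_0)}=v_0,\qquad 2qe^{-\gamma_0v_0}=1-v_0. \tag{2}$$

We write $\Lambda=|\log\varepsilon|$ and $\sigma^2=v_0(1-v_0)=\gamma_0V''(\gamma_0)$. The prediction of [1] is

$$v_\varepsilon\simeq v_0-\frac{K}{\Lambda^2},\qquad K=\frac{\pi^2\gamma_0\sigma^2}{2}. \tag{3}$$

For the Fisher–Kolmogorov equation, the analogue of (3) has been proved [2,3], with an error $O(\Lambda^{-3})$ in [2]. Further terms have been obtained by matched expansions [4].

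A related quantity is the survival probability of a branching random walk killed by a wall moving at velocity $v$ [5,6]. The leading order of its logarithm as $v\to v_0$ was proved in [7], and the error was reduced to $O(|\log(v_0-v)|)$ in [8]. For branching Brownian motion the prefactor is known to converge [9].

The simulations of [1,10] also showed that (1) falls into a cycle, advancing by $Y$ sites every $T$ steps. Such locking has been analysed for bistable and pushed fronts with piecewise linear maps [11,12]. The question we address is how it affects (3), and how large $T$ is.

Consider a binary tree whose edges independently carry the value 1 with probability $p$ and 0 otherwise. Let $\rho(v)$ be the probability that some infinite path from the root has partial sums $A_j\ge jv$ for all $j$. We will show the following.

**(i) Exact velocity.** For $0<\varepsilon<\rho(0^+)$,

$$v_\varepsilon=\max\{v:\rho(v)\ge\varepsilon\}. \tag{4}$$

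Every irreducible fraction $v=Y/T$ in $(0,v_0)$ is the velocity on a plateau $\rho(v^+)<\varepsilon\le\rho(v)$ of positive length. On this plateau the front converges to a cycle of period $T$. The cut-offs lying on no plateau form a set of Hausdorff dimension zero.

The other results assume that $v_0$ is irrational. This excludes only countably many $p$, and none of the three values tabulated in [1] (see section 5).

**(ii) Width of the plateaus.** Measured in the variable $\Lambda$, the plateau $Y/T$ has width

$$w=(1+o(1))\,\frac{\gamma_0\lambda}{e^{\lambda T}-1},\qquad \lambda=\frac{\pi^2\gamma_0^2\sigma^2}{\Lambda^3}, \tag{5}$$

where $\Lambda$ is any point of the plateau. This holds as $Y/T\to v_0$, uniformly as long as $\lambda T$ stays bounded.

**(iii) End of the expansion.** With the constant $c$ given by (17),

$$v_\varepsilon=v_0-\frac{K}{\Lambda^2}+\frac{2Kc}{\Lambda^3}+o(\Lambda^{-3}). \tag{6}$$

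No term of order $\Lambda^{-4}$ can be added. More precisely, for every continuously differentiable function $\Phi$ with $\Phi'(\Lambda)\sim2K\Lambda^{-3}$,

$$\limsup_{\varepsilon\to0}\ \Lambda^4\,|v_\varepsilon-\Phi(\Lambda)|\ \ge\ \gamma_0K^{3/2}, \tag{7}$$

and the left side is infinite for almost every $p$.

**(iv) Distribution of the period.** If $\Lambda$ is uniformly distributed in $[\Lambda_0,\Lambda_0+1]$, then as $\Lambda_0\to\infty$,

$$\mathbb P(\lambda T\le \xi)\longrightarrow\frac6{\pi^2}\int_0^\xi\frac{u\,du}{e^u-1}. \tag{8}$$

In section 2 we relate (1) to the problem with a wall and obtain (4). In section 3 we determine the shape of the front, which gives (6). In section 4 we express the width of a plateau as a return probability of a Markov chain. In section 5 we calculate this probability and deduce (5), (7) and (8). The convergence to a cycle and a count of fractions are left to two appendices.

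## 2 The front equation and an absorbing wall

The kinship between a cut-off and a wall is well known [5,8]. For (1) it becomes an identity. Fix $v\in(0,1)$, let $y$ be the distance behind the wall, and define

$$\bar U(y)=pU(y+1-v)+qU(y-v),\qquad \mathcal MU(y)=s\,f(\bar U(y))\,\Theta(y).$$

The map $\mathcal M$ acts on functions with values in $[0,1]$ that vanish for $y<0$, and it preserves their order. The auxiliary damping $s\le1$ equals 1 unless stated otherwise.

The iterates $Q_n=\mathcal M^n\Theta$ are nondecreasing in $y$. They decrease with $n$ to a fixed point $Q$, which lies above every subsolution $U\le\mathcal MU$.

For $s=1$, $Q_n(y)$ is the probability that some path of the tree satisfies $y+A_j\ge jv$ for all $j\le n$. Thus $\rho(v)=Q(0)$. As $Q_n(0)$ depends on $v$ only through the integers $\lceil jv\rceil$, $j\le n$, it is nonincreasing and left-continuous in $v$, and so is $\rho$. The bounds (12) below, which do not use (4), show that $\rho>0$ for $v<v_0$ and that $\rho\to0$ as $v\uparrow v_0$.

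Suppose that $Q(0)>0$, $U'\ge Q$ and $U\ge\theta U'$ with $0<\theta\le1$. We have $f(\theta u)=\theta f(u)+\theta(1-\theta)u^2$, and $\bar U'\ge pQ(0)$ for $y\ge0$. Hence $\mathcal MU\ge\theta'\mathcal MU'$, where

$$1-\theta'=(1-\theta)\big(1-s\theta p^2Q(0)^2\big).$$

Iterating from $(U,U')=(Q,\Theta)$ gives

$$0\le Q_n-Q\le\big(1-sp^2Q(0)^3\big)^n. \tag{9}$$

Iterating with $U'=Q$ then shows that $\mathcal M^nU\to Q$, uniformly and exponentially fast, whenever $\inf_{y\ge0}U>0$. In particular, a supersolution with a positive infimum on $y\ge0$ lies above $Q$.

We can now prove (4), using the fact that (1) preserves order.

If $\rho(v)\ge\varepsilon$, the function $Q(vt-x-1)$ starts below $h$. It is a subsolution of (1), because none of its nonzero values is cut. Since $Q(+\infty)$ is a positive fixed point of $f$, it equals 1, and $\liminf X_t/t\ge v$.

If $\rho(v)<\varepsilon$, choose $n$ with $Q_n(0)<\varepsilon$. The function

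$$Q_{n+t}(vt-x+n) \tag{10}$$

starts above $h$, since $Q_n(y)=1$ for $y\ge n$. It is a supersolution of (1), because for $y<0$ the value $f(\bar Q_{n+t}(y))\le Q_n(0)$ is cut. Hence $h(x,t)=0$ for $x>vt+n$, and $\limsup X_t/t\le v$. This proves (4).

Let now $v=Y/T<v_0$. For $v'$ slightly larger than $v$, the conditions $A_j\ge jv'$, $1\le j\le n$, are the same as $A_j\ge jv+1/T$. As (9) is uniform for $v'$ near $v$, we get

$$\rho(v^+)=f\big(\bar Q(-1/T)\big). \tag{11}$$

We show in section 4 that $\rho(v^+)<\rho(v)$, and in appendix A that the front converges to a cycle.

Finally, fix $v_1<v_0$. The fractions with denominator at most $n$ cut $(0,v_1)$ into at most $n^2$ intervals. On each of them $Q_n(0)$ is constant, so by (9) the variation of $\rho$ is exponentially small in $n$. The cut-offs for which $v_\varepsilon$ is irrational and less than $v_1$ are therefore covered by $n^2$ intervals of exponentially small length, and they have Hausdorff dimension zero. Letting $v_1\uparrow v_0$ and adding the countably many points $\rho(v^+)$ gives the last assertion of (i).

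## 3 Shape of the front for a small cut-off

In this section $v\uparrow v_0$ and $1-s=o(v_0-v)$. The letter $C$ denotes constants depending only on $p$.

An exponential $e^{zy}$ solves the linearized equation $U=2s\bar U$ when

$$\phi(z):=2s\big(pe^{(1-v)z}+qe^{-vz}\big)=1.$$

On the real axis, $\log\phi$ reaches its minimum at $\log\frac{vq}{(1-v)p}$, with second derivative $v(1-v)$. The minimal value is

$$\kappa=\log s+\gamma_0(v_0-v)+O\big((v_0-v)^2\big)>0.$$

Expanding around this point gives two roots $a\pm ib$ of $\phi=1$, with

$$a=\gamma_0+O(\kappa),\qquad L:=\frac\pi b=\pi\sqrt{\frac{v(1-v)}{2\kappa}}+O(\sqrt\kappa).$$

In particular $aL=\gamma_0L+o(1)$. For $s=1$, we have $v_0-v=K(\gamma_0L)^{-2}+O(L^{-4})$.

### Bounds

We first show that

$$C^{-1}\le\frac{Q(y)\,e^{a(L-y)}}{1+\min(y,L-y)}\le C\qquad\text{for }0\le y\le L. \tag{12}$$

As in [8], we build sub- and supersolutions from a solution of the linearized equation,

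$$S(y)=e^{a(y-L)}\,\frac{\sin by}{b}.$$

For the lower bound, put $\Psi(y)=S(y)+\alpha e^{3a(y-L)/2}$. Fix $\alpha>0$ so small that $\Psi\le0$ on $[-2,-1]$ and on $[L+1,L+2]$. Since $\phi(3a/2)$ tends to a limit larger than 1, we have on $[-1,L+1]$

$$2s\bar\Psi-\Psi\ge C^{-1}e^{3a(y-L)/2},\qquad \bar\Psi^2\le C(1+|L-y|)^2e^{2a(y-L)}\le Ce^{3a(y-L)/2}.$$

For a small fixed $\alpha'>0$, it follows that $sf(\alpha'\bar\Psi)\ge\alpha'\Psi$ on this interval.

Let $U(y)=\alpha'\max(\Psi(y-1),0)$ on $[0,L+2]$, and $U=0$ elsewhere. Then $U(y)\ge\alpha'\Psi(y-1)$ on $[-1,L+3]$. As $f$ is increasing on $(-\infty,1]$, $U$ is a subsolution. This gives the lower bound for $y\ge2$. It extends to $y<2$ by applying $Q(y)\ge spQ(y+1-v)$ a bounded number of times.

For the upper bound, choose $C$ such that $CS(y+2)\ge1$ on $[L-5,L-3]$. Let $U=\min(1,CS(y+2))$ on $[0,L-4]$, and $U=1$ for $y>L-4$. Then $U\le CS(y+2)$ on $[-1,L-3]$. Since $f(u)\le\min(1,2u)$, $U$ is a supersolution, and so $Q\le U$.

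With (4), these bounds already give (3) with an error $O(\Lambda^{-3})$, for every $p<\frac12$. From now on $v_0$ is irrational.

### The nonlinear region

Take any sequence of parameters $(v,s)$ as above. By Helly's theorem and (12), we can extract a subsequence along which

$$Q(L+z)\to F(z),\qquad Q(y)/Q(0)\to e^{\gamma_0y}R_*(y) \tag{13}$$

at the continuity points of the limits, which we take right-continuous. The function $F$ is nondecreasing and nonzero, vanishes at $-\infty$, and solves $F=f(\bar F)$ on the whole line with $v=v_0$.

We use the following case of [13, Theorems 2.2 and 3.1]. Let $\omega_1,\omega_2$ be positive weights taking finitely many values, which generate a dense multiplicative subgroup of $(0,\infty)$. Assume that $\mathbb E(\omega_1^\theta+\omega_2^\theta)$ equals 1 at $\theta=1$ and exceeds 1 for $0\le\theta<1$. Consider the nonincreasing solutions of $\varphi(t)=\mathbb E\,\varphi(t\omega_1)\varphi(t\omega_2)$ with values in $[0,1]$, with $\varphi(0^+)=1$, and taking some value in $(0,1)$. They are all rescalings of a single Laplace transform, and $(1-\varphi(t))/t$ varies slowly at 0.

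We apply this to $F(z)=1-\varphi(e^{\gamma_0z})$. The weights are independent, equal to $e^{\gamma_0(1-v_0)}$ with probability $p$ and to $e^{-\gamma_0v_0}$ otherwise. So $F$ is unique up to a translation. It is continuous, which makes the first limit in (13) locally uniform. Moreover, for every $\delta$,

$$F(z+\delta)/F(z)\to e^{\gamma_0\delta}\qquad\text{as }z\to-\infty. \tag{14}$$

### The region near the wall

Consider the centred random walk that jumps by $1-v_0$ with probability $v_0$ and by $-v_0$ otherwise. By (2) and (12), $R_*$ is harmonic for this walk on $y\ge0$, vanishes for $y<0$, and grows at most linearly. Another such function is

$$R(y)=y-\mathbb E_y[\text{first negative position of the walk}]\qquad(y\ge0),$$

which lies between $y$ and $y+1$.

These two functions are proportional (see [14] for a general result of this type). Indeed, $e^{\gamma_0y}R_*(y)$ is monotone, so $R_*(M+z)/M$ converges along some sequence $M\to\infty$. The limit is a bounded harmonic function of the free walk. By the Choquet–Deny theorem it has periods $1-v_0$ and $v_0$, so it is constant. Monotonicity then makes the convergence uniform on $[0,1]$. Stopping the walk when it leaves $[0,M)$ and letting $M\to\infty$ shows that $R_*/R$ equals this constant.

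The walk started at $1-v_0$ never hits 0, so $R$ is continuous at $1-v_0$. We may therefore pass to the limit in $Q(0)=sf(pQ(1-v))$. This gives $1=v_0R_*(1-v_0)=R_*(0)$, so that $R_*=R/R(0)$.

We write $o_J(1)$ for a quantity that tends to zero when first $v\to v_0$ and then the integer $J\to\infty$. Since $Q$ is monotone and $R(y)=y+O(1)$, we have shown that

$$\frac{Q(y)}{Q(0)}=(1+o_J(1))\,\frac{Je^{\gamma_0y}}{R(0)}\qquad\text{uniformly for }|y-J|\le2. \tag{15}$$

### Matching

The two regions are connected by an exact integral relation, in the spirit of [15]. The difference $2s\bar Q-Q$ equals $s\bar Q^2$ for $y\ge0$ and $2spQ(y+1-v)$ for $y<0$. Its integral against $e^{-(a+ib)y}$ vanishes, because $\phi(a+ib)=1$. Using $e^{-ibL}=-1$, we get

$$\int_{-L}^\infty e^{-(a+ib)z}\bar Q(L+z)^2\,dz=e^{aL}Q(0)\int_{v-1}^0e^{-(a+ib)y}\,\frac{2pQ(y+1-v)}{Q(0)}\,dy. \tag{16}$$

By (12), the first integrand is bounded by $Ce^{-\gamma_0|z|/2}$ and the second by $C$. Their limits are

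$$N(z)=e^{-\gamma_0z}\bar F(z)^2\quad\text{on }\mathbb R,\qquad B(y)=v_0\frac{R(y+1-v_0)}{R(0)}\quad\text{on }[v_0-1,0].$$

The real part of (16) shows that $e^{aL}Q(0)\to\int N/\int B$. The imaginary part, divided by $b$, then shows that $N$ and $B$ have the same centre of mass. This condition selects exactly one translate $F$, so the limits do not depend on the subsequence. With this translate,

$$\log Q(0)=c-\gamma_0L+o(1),\qquad c=\log\frac{\int N}{\int B}. \tag{17}$$

By (4), $\rho(v_\varepsilon^+)\le\varepsilon\le\rho(v_\varepsilon)$. As $L$ is continuous in $v$, (17) gives $\gamma_0L=\Lambda+c+o(1)$ at $v=v_\varepsilon$. This proves (6).

## 4 A killed Markov chain

Let $v=Y/T<v_0$ and $s=1$. We restrict $y$ to the set $\{0,1/T,2/T,\dots\}$ and define

$$H(y)=1-\frac{Q(y-1/T)}{Q(y)},\qquad r=1-\frac{\rho(v^+)}{\rho(v)}.$$

The width of the plateau is then $w=-\log(1-r)$.

Let $Z_n$ be the Markov chain with transition operator $P\psi=\overline{Q\psi}/\bar Q$. This is the usual Doob transform: the chain jumps to $y+1-v$ or $y-v$ with weights $pQ(y+1-v)$ and $qQ(y-v)$. Before each jump we kill it with probability

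$$k(y)=\frac{\bar Q(y-1/T)}{2-\bar Q(y)}.$$

The function $k$ is nondecreasing, $k(0)>0$, and $k<1$ because $Q<1$. We call $\zeta$ the lifetime, so that the chain is alive at time $n$ when $\zeta>n$.

Use $f(u)-f(u')=(2-u-u')(u-u')$ in the equation for $Q$ and in (11), and divide by $Q=(2-\bar Q)\bar Q$. This gives

$$H=(1-k)PH\quad\text{for }y>0,\qquad H(0)=1,\qquad r=(1-k(0))\,PH(0). \tag{18}$$

Thus $H(y)$ is the probability of reaching 0 alive from $y$, and $r$ is the probability of returning to 0 alive. The path made of $Y$ upward jumps followed by $T-Y$ downward jumps shows that $r>0$, for every $p<\frac12$.

Two copies of the chain that start an integer distance apart cannot cross without meeting. We can therefore couple them so that they stay ordered and the lower one lives at least as long. Hence

$$H(y+1)\le H(y), \tag{19}$$

and the mean lifetime satisfies the same inequality. This holds for any nondecreasing killing probability.

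We now let $v\to v_0$, so that $T\to\infty$. We take $\lambda=\pi^2\sigma^2/(\gamma_0L^3)$, which is asymptotically equivalent to the value in (5).

### The chain leaves the wall

We claim that, without killing and for every fixed $J$,

$$\limsup_{v\to v_0}\ \sup_y\ \sup_{n\ge n_0}\mathbb P_y(Z_n\le J)\le C(1+J)^2n_0^{-1/2}. \tag{20}$$

By the Markov property it suffices to treat $n=n_0$, and then only $y\le J+n$ matters. As $\bar Q\ge Q/2$, a path from $y$ to $y'\le J$ with $j$ upward jumps has probability at most $2^np^jq^{n-j}Q(y')/Q(y)$. By (2) and (12), this is at most $C(1+J)v_0^j(1-v_0)^{n-j}$ for $v$ near $v_0$. At most $J+1$ values of $j$ contribute, each with binomial probability $O(n^{-1/2})$. This proves (20).

### The mean lifetime

The mean lifetime $\tau(y)=\mathbb E_y\zeta$ solves $\tau=1+(1-k)P\tau$. We obtain it from the response of the front to a weak damping.

Fix a small $\eta>0$. Let $\tilde Q\le Q$ be the solution with the same $v$ and with $s=1-\eta\lambda$. The damping lowers $\kappa$ by $\eta\lambda(1+o(1))$, so it increases $L$ by $\eta/\gamma_0+o(1)$.

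Put $\chi=1-\tilde Q/Q$. Near the wall we use (15) and (17), and in the nonlinear region we use (13) and (14). They give

$$\chi=1-e^{-\eta}+o_J(1)\qquad\text{on }[J,J+1]\text{ and on }[L-J-1,L-J]. \tag{21}$$

The calculation that led to (18) now gives

$$\chi=\eta\lambda+s(1-\tilde k)P\chi,\qquad \tilde k=\frac{\bar{\tilde Q}}{2-\bar Q}.$$

So $\tilde\tau=\chi/(\eta\lambda)$ is the mean lifetime for the nondecreasing killing probability $1-s(1-\tilde k)$. Hence $\chi(y+1)\le\chi(y)$. Then (21) bounds $\chi$ from below on $[0,L-J]$ and from above on $[J,\infty)$.

The upper bound extends to $y<J$ by (20), because

$$\chi(y)\le n\eta\lambda+\mathbb P_y(Z_n\le J)+\sup_{[J,\infty)}\chi .$$

As $\eta-\eta^2/2<1-e^{-\eta}<\eta$, we conclude that for $v$ near $v_0$

$$\lambda\tilde\tau\le1\ \text{ everywhere},\qquad \lambda\tilde\tau\ge1-\eta/2-o_J(1)\ \text{ on }[0,L-J].$$

It remains to compare the two killing probabilities, which can be written

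$$k=\frac{\bar Q\,(1-PH)}{2-\bar Q},\qquad \tilde k=\frac{\bar Q\,(1-P\chi)}{2-\bar Q}.$$

By (15) and (19), $H\to0$ uniformly on $[L/2-1,\infty)$. Since $0\le\chi\le\eta$, we get $|k-\tilde k|\le2\eta k$ for $y\ge L/2$. For $y<L/2$, both are exponentially small in $L$ by (12), hence smaller than $\eta\lambda$. Therefore

$$\tilde\tau-\tau=(1-k)P(\tilde\tau-\tau)+e,\qquad \lambda|e|\le2\eta(k+\lambda).$$

We sum this along the chain, using $\mathbb E_y\sum_{n<\zeta}k(Z_n)=1$, and obtain $\lambda|\tilde\tau-\tau|\le2\eta(1+\lambda\tau)$. As $\eta$ is arbitrary,

$$\sup_y\lambda\tau\le1+o(1),\qquad \inf_{y\le L-J}\lambda\tau\ge1-o_J(1). \tag{22}$$

### The law of the lifetime

From now on the chain starts at 0. Fix $\xi>0$, and put $\beta=1-\xi\lambda$ and $\psi=\sum_{n\ge0}\beta^n\,\mathbb P(\zeta>n)$. The Markov property gives

$$\tau(0)=\psi+\xi\sum_{n\ge1}\beta^{n-1}\,\mathbb E\big[\lambda\tau(Z_n);\zeta>n\big].$$

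By (12), $k\ge1/C_J$ for $y>L-J-1$, with $C_J$ independent of $v$. The mean time spent alive in that region is thus at most $C_J$. Multiplying by $\lambda$ and using (22), we find $(1+\xi)\lambda\psi\to1$.

It follows that $\mathbb E\beta^\zeta=1-\xi\lambda\psi\to1/(1+\xi)$, so $\lambda\zeta$ converges in law to an exponential variable of mean 1. This law is continuous, and

$$\mathbb P(Z_n>L-J-1,\ \zeta>n)\le C_J\,\mathbb P(\zeta=n+1).$$

We conclude that, for fixed $J$ and uniformly in $n$,

$$\mathbb P(\zeta>n)=e^{-\lambda n}+o(1),\qquad \mathbb P(Z_n>L-J-1,\ \zeta>n)=o(1). \tag{23}$$

## 5 Calculation of the width of the plateaus

For $1\le n\le T$, let $\theta_n\in(0,1]$ be congruent to $-nv$ modulo 1. Then $Z_n\in\theta_n+\mathbb Z$, and the $\theta_n$ run exactly once through $1/T,2/T,\dots,1$. Since the chain cannot return to 0 before time $T$, (18) gives

$$r=\mathbb E\big[H(Z_n);\zeta>n\big]\qquad\text{for every }1\le n\le T. \tag{24}$$

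On the other hand, the definition of $H$ yields a sum rule. For each integer $j\ge0$,

$$\Sigma_j:=-\sum_{n=1}^T\log\big(1-H(\theta_n+j)\big)=\log\frac{Q(j+1)}{Q(j)}.$$

By (12), $\Sigma_0\le C$. By (13)–(15), $\Sigma_j=\gamma_0+o_J(1)$ both for $j=J$ and for $j=\lfloor L\rfloor-J$.

Assume that $\lambda T\le M$. Then (23) gives $\mathbb P(\zeta>n)=(1+o(1))e^{-\lambda n}$ uniformly for $n\le T$.

For an upper bound on $r$, (19) and (24) give, for $n<T$,

$$r\le H(\theta_n+J)\,\mathbb P(\zeta>n)+H(\theta_n)\,\mathbb P(Z_n\le J).$$

We divide by $\mathbb P(\zeta>n)$ and sum over $n_0\le n<T$. Using $H\le-\log(1-H)$, we get

$$(1+o(1))\,r\,\frac{e^{\lambda T}-1}{\lambda}\le\Sigma_J+2e^M\,\Sigma_0\sup_{n\ge n_0}\mathbb P(Z_n\le J).$$

Let $v\to v_0$, then $n_0\to\infty$ using (20), and then $J\to\infty$. The right side tends to $\gamma_0$. In particular $r=O(1/T)\to0$.

For a lower bound, take $j=\lfloor L\rfloor-J$. By (19), (23) and (24),

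$$r\ge H(\theta_n+j)\,\mathbb P(Z_n\le\theta_n+j,\ \zeta>n)=(1+o(1))\,e^{-\lambda n}H(\theta_n+j).$$

So the $H(\theta_n+j)$ tend uniformly to zero. Summing over $n$ gives

$$\Sigma_j\le(1+o(1))\,r\,\frac{e^{\lambda T}-1}{\lambda}.$$

The two bounds agree as $J\to\infty$, and $w\sim r$. This proves (5).

### Consequence for the velocity

The continued fraction of $v_0$ provides infinitely many fractions with $v_0-Y/T=\vartheta/T^2$ and $0<\vartheta<1$. On their plateaus, (6) gives $\Lambda\sim T\sqrt{K/\vartheta}$. Hence $\lambda T\to0$, and (5) reduces to $w\sim\gamma_0/T$.

Across such a plateau $v_\varepsilon$ is constant, whereas $\Phi$ increases by $(2K+o(1))w\Lambda^{-3}$. Near one of the two ends, we must therefore have

$$|v_\varepsilon-\Phi(\Lambda)|\ge(1+o(1))\frac{K\gamma_0}{T\Lambda^3}=(1+o(1))\frac{\gamma_0K^{3/2}}{\sqrt\vartheta\,\Lambda^4}. \tag{25}$$

This proves (7).

For almost every $v_0$, the partial quotients of each parity are unbounded, so $\liminf\vartheta=0$. By (2), $v_0$ is an analytic and strictly increasing function of $p$. The left side of (7) is thus infinite for almost every $p$.

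If $v_0$ is a Liouville number approached from below, (25) holds along a sequence with $T=\Lambda^{o(1)}$. The remainder in (6) is then not $O(\Lambda^{-3-\delta})$ for any $\delta>0$.

### Consequence for the period

When $\Lambda$ runs through $[\Lambda_0,\Lambda_0+1]$, $\lambda$ is constant up to a factor $1+o(1)$. By (6), the velocity runs through an interval $[v_-,v_+]$ of length $(1+o(1))\lambda/\gamma_0$. We show in appendix B that the number $\mathcal N^*(\xi)$ of irreducible fractions in $(v_-,v_+]$ with $\lambda T\le\xi$ satisfies

$$\lambda\,\mathcal N^*(\xi)\to\frac{3\xi^2}{\pi^2\gamma_0}. \tag{26}$$

For $0<\xi_1<\xi_2$, the probability that $\xi_1<\lambda T\le\xi_2$ is the sum of the corresponding widths, up to two end plateaus of width $O(\lambda)$. By (5) and (26), it tends to

$$\int_{\xi_1}^{\xi_2}\frac{\gamma_0}{e^\xi-1}\,\frac{6\xi}{\pi^2\gamma_0}\,d\xi .$$

The integral over $(0,\infty)$ equals 1, so no probability escapes to 0 or to infinity. This proves (8).

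### The assumption on $v_0$

Suppose that $p=i/20$ and $v_0=Y/T$. Eliminating $\gamma_0$ from (2) gives

$$(2T)^T\,i^Y(20-i)^{T-Y}=20^T\,Y^Y(T-Y)^{T-Y},$$

which forces $T$ to divide 20. The values of $v_0$ tabulated in [1] for $p=0.05$, $0.25$ and $0.45$ are $0.4518\ldots$, $0.8107\ldots$ and $0.9791\ldots$. None is a multiple of $1/20$, so all three are irrational.

## 6 Conclusion

We have shown that, for equation (1) with irrational $v_0$, the shift (3) is followed by exactly one more term in powers of $1/\log\varepsilon$. Beyond that term the velocity feels the arithmetic of $v_0$, through plateaus whose widths are given by (5).

The time $1/\lambda$ that controls these widths is of order $|\log\varepsilon|^3$. This is also the order of the relaxation time near a wall [6] and of the correlation time predicted for noisy fronts [16], with $\varepsilon$ the inverse population size. Here it appears in a deterministic system, as the typical period of the cycle. The dependence of (5) on $T$ is the same as for the circle maps $x\mapsto e^{-\lambda}x+\delta \pmod 1$, whose staircase also has an exceptional set of dimension zero [17]. We did not use this analogy in the proofs.

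Two questions remain open. We have no upper bound matching (25) for typical $p$. For rational $v_0$, we have proved only (i) and the estimate (3) with an error $O(\Lambda^{-3})$.

## Appendix A. Convergence to a cycle

Let $v=Y/T$ and $\rho(v^+)<\varepsilon\le\rho(v)$. By (11), $Q(vt+\mu-x)$ is an exact solution of (1) for every $\mu\in\mathbb Z/T$. For large $n$, (10) is still a supersolution, because $y<0$ now means $y\le-1/T$.

Let $x_t$ be the last site where $h(\cdot,t)>0$. Then $x_t-vt$ is bounded and belongs to $\mathbb Z/T$. We call $m$ its upper limit, which is attained infinitely often.

We use the steepness argument of Kolmogorov, Petrovsky and Piscounov [18]. Let $\hat h$ be any solution of (1) with values in $[0,1]$ that is nonincreasing in $x$. At $t=0$, $h-\hat h$ is nonnegative to the left of some point and nonpositive to its right. This property is preserved by an average over two neighbouring sites, and by a nondecreasing map. It therefore holds at all times. Consequently, if $\hat h(x_t,t)=0$ at some time $t$, then $h\ge\hat h$ everywhere from that time on.

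First take $\hat h=Q(vt+m-1/T-x)$, at a time when $x_t=vt+m$. For all large $t$ we obtain

$$\lfloor vt+m-1/T\rfloor\le x_t\le\lfloor vt+m\rfloor.$$

The two sides differ only when $vt+m$ is an integer, that is, on one class of times modulo $T$.

Next take $\hat h(x,t)=h(x+Y,t+T)$. Suppose that $x_t=vt+m$ at some time of this class, and that $x_{t+T}<x_t+Y$. Then $h\ge\hat h$ from time $t$ on, so $x_{t+jT}-jY$ is nonincreasing in $j$. The value $m$ is never attained again, which is a contradiction.

Hence $x_t=\lfloor vt+m\rfloor$ for all large $t$. In the variable $y=vt+m-x$, the front then evolves by $\mathcal M$ and is at least $\varepsilon$ for $y\ge0$. By section 2, $h(x,t)-Q(vt+m-x)$ tends to zero uniformly and exponentially fast. The limit advances by $Y$ sites every $T$ steps, and no shorter period is possible since $Y/T$ is irreducible.

## Appendix B. Counting fractions in a short interval

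Let $\mathcal N(\xi)$ count all pairs of integers $(j,n)$ with $1\le n\le\xi/\lambda$ and $v_-<j/n\le v_+$. With braces denoting fractional parts,

$$\mathcal N(\xi)=\sum_{n\le\xi/\lambda}\Big(n(v_+-v_-)-\{nv_+\}+\{nv_-\}\Big).$$

Since $v_\pm$ tend to the irrational number $v_0$, the geometric sums $\sum_ne^{2\pi i\ell nv_\pm}$ stay bounded for each integer $\ell\ne0$. By Weyl's criterion, both fractional parts have limiting average $\frac12$. Thus $\lambda\mathcal N(\xi)\to\xi^2/(2\gamma_0)$.

There are $\mathcal N^*(\xi/d)$ pairs whose greatest common divisor is $d$. Distinct fractions with denominators at most $n$ are at least $n^{-2}$ apart, so

$$\mathcal N^*(\xi/d)\le1+\frac{C\xi^2}{\lambda d^2}.$$

This number vanishes for $d>\xi/(\lambda T_{\min})$, where $T_{\min}\to\infty$ is the smallest denominator in the interval. The pairs with greatest common divisor larger than $D$ therefore number at most $(C\xi^2/D+o(1))/\lambda$.

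There are $\mathcal N(\xi/d)$ pairs with both entries divisible by $d$. We remove by inclusion–exclusion the pairs with a common prime factor $\ell\le D$. This multiplies the limit $\xi^2/(2\gamma_0)$ by $\prod_{\ell\le D}(1-\ell^{-2})$, which tends to $6/\pi^2$. Letting $D\to\infty$ gives (26).
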